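\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\zo}{\{0,1\}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\her}{\mathsf{her}}
\newcommand{\mon}{\mathsf{mon}}

\title{Simpler Adjacency Labels for Subgraphs of Cartesian Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esperet, Harms, and Zamaraev showed how to turn optimal adjacency labels for a hereditary class
$\cF$ into optimal labels for the induced subgraphs, and for the subgraphs, of Cartesian products
of graphs in $\cF$. We give a short, self-contained proof of their theorem with the same bounds.
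For induced subgraphs, the label of a vertex is a single sum over its coordinates. For subgraphs,
we append one greedily chosen binary vector, and the decoder takes an inner product. The proof
needs no communication protocols and no perfect hashing, and the labels can be computed in
deterministic polynomial time.
\end{abstract}

\section{Introduction}

This paper simplifies the optimal labeling schemes of Esperet, Harms, \& Zamaraev \cite{EHZ23} for
subgraphs of Cartesian products. We derive their main theorem from two elementary lemmas, one for
each of its parts.

\paragraph*{Adjacency labeling.}
Graphs are finite, simple, and undirected. A class of graphs is \emph{hereditary} if deleting
vertices never leads out of it. Following Kannan, Naor, \& Rudich \cite{KNR92} and Muller
\cite{Mul88}, a class $\cF$ has an \emph{adjacency labeling scheme of size $s(n)$} if there is one
function $D : \zo^* \times \zo^* \to \zo$, the \emph{decoder}, with the following property. The
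vertices $x$ of any $n$-vertex graph $G \in \cF$ can be given \emph{labels} $\ell(x)$ of at most
$s(n)$ bits so that, for all $x,y \in V(G)$, equal or not,
\[
  xy \in E(G) \iff D(\ell(x),\ell(y)) = 1 \,.
\]
The bound $s$ for the base class $\cF$ is taken to be nondecreasing. This is also implicit in
\cite{EHZ23}, where $s(n)$ is applied to graphs with at most $n$ vertices.

\paragraph*{Cartesian products.}
The product $G_1 \square \dotsm \square G_d$ has vertex set $V(G_1) \times \dotsm \times V(G_d)$.
Its edges are the pairs $xy$ such that, for some $i$, we have $x_iy_i \in E(G_i)$ and $x_j = y_j$
for all $j \neq i$. Let $\cF^\square$ consist of the products of any number of graphs from $\cF$.
We denote the class of their induced subgraphs by $\her(\cF^\square)$, and the class of all their
subgraphs by $\mon(\cF^\square)$.

Chepoi, Labourel, \& Ratel \cite{CLR20} obtained labels for several classes $\mon(\cF^\square)$ by
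bounding their degeneracy. For subgraphs of hypercubes, that approach gives $O(\log^2 n)$ bits.
Harms \cite{Har20} used randomized communication to label the \emph{induced} subgraphs of
hypercubes with $O(\log n)$ bits, and Harms, Wild, \& Zamaraev \cite{HWZ22} showed that products
preserve the existence of constant-size randomized labels. Subgraphs of hypercubes have no such
randomized labels \cite{EHK22}. The general problem was then solved in \cite{EHZ23}.

\paragraph*{Results and techniques.}
We give a new proof of the following theorem.

\begin{theorem}[\cite{EHZ23}]
\label{thm:main}
Suppose that a hereditary class $\cF$ has an adjacency labeling scheme of size $s(n)$, and let
$\delta(n)$ be the largest degeneracy of an $n$-vertex graph in $\mon(\cF^\square)$. Then there
are adjacency labeling schemes
\begin{enumerate}[itemsep=0pt]
\item of size $2s(n) + O(\log n)$ for $\her(\cF^\square)$; and
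\item of size $2s(n) + 2\delta(n) + O(\log n)$ for $\mon(\cF^\square)$.
\end{enumerate}
\end{theorem}

\noindent
In \cite{EHZ23} the second bound is stated with $O(\delta(n))$ in place of $2\delta(n)$. It is also
shown there that both bounds are tight up to a constant factor, provided that $s$ is optimal and
some graph in $\cF$ has an edge. For $\cF = \{K_1,K_2\}$ we have $s(n) = O(1)$ and the well-known
bound $\delta(n) \leq \log n$, which gives the motivating special case.

\begin{corollary}[\cite{EHZ23}]
Subgraphs of hypercubes admit adjacency labels of $O(\log n)$ bits.
\end{corollary}

The proof in \cite{EHZ23}, the only earlier one that we know of, has three phases. We keep its
ideas of summing over the coordinates so that equal coordinates cancel, of placing the labels of
the factors in a Sidon set, and of treating deleted edges along a degeneracy order. The
simplifications are as follows.
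\begin{enumerate}
\item To recognize tuples that differ in one coordinate, \cite{EHZ23} first reduce to a binary
alphabet. They then either invoke a protocol for Hamming distance, or hash the coordinates into
buckets and analyze a random walk. We add up random bits modulo~4: a difference of two bits is
never $2$, while a sum of two or more such differences is $2$ with probability at least $1/8$.
This works directly over any alphabet.

\item To recover the two labels in that coordinate, \cite{EHZ23} introduce XOR-labeling schemes,
which they build from a cubic Sidon set in characteristic~2 and decode by solving a quadratic
equation. We subtract in odd characteristic, where decoding is the identity
$(a^2-b^2)/(a-b) = a+b$. This step and the previous one form a single sum, analyzed in
Lemma~\ref{lemma:induced}.

\item To record the deleted edges, \cite{EHZ23} store at each vertex its position in the order, a
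minimal perfect hash function, and a table, and they quote a theorem on the space needed for
perfect hashing. We store one vector, chosen greedily in Lemma~\ref{lemma:vectors}.
\end{enumerate}

Our tools have well-known ancestors. The parabola $\{(a,a^2)\}$ is the Sidon set underlying the
construction of Erd\H{o}s \& Tur\'an \cite{ET41}, and Babai \& S\'os \cite{BS85} used Sidon sets to
make adjacency a function of a difference. Passing from a random test to labels by repetition and
a union bound is as in \cite{Har20,HWZ22}. Storing bits as the solution of a linear system over
$\bF_2$ is the idea behind the retrieval structures of Dietzfelbinger \& Pagh \cite{DP08} and
Porat \cite{Por09}. Choosing vectors one vertex at a time, in general position subject to
inner-product constraints, follows Lov\'asz, Saks, \& Schrijver \cite{LSS89}; see also
\cite{ACH+25} for a Euclidean analogue of Lemma~\ref{lemma:vectors}. We do not know an earlier
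source for that lemma itself, or for the test modulo~4.

Section~\ref{section:scheme} contains the entire proof. Section~\ref{section:complexity}, which is
not needed for Theorem~\ref{thm:main}, shows that the schemes are efficient and can be
derandomized without lengthening the labels.

\section{Adjacency Labeling Scheme}
\label{section:scheme}

\paragraph*{Notation.}
Logarithms are in base 2. We write $\bF_q$ for the field with $q$ elements, $\bZ_4$ for the
integers modulo 4, and $\langle u,v \rangle = \sum_t u_tv_t \in \bF_2$ for $u,v \in \bF_2^m$. A
graph has \emph{degeneracy} at most $\delta$ if each of its nonempty subgraphs has minimum degree
at most $\delta$. Its vertices can then be ordered so that each has at most $\delta$ earlier
neighbors: put a vertex of minimum degree last, and recurse. Every label will start with a
self-delimiting encoding of $n$. This \emph{header} takes $O(\log n)$ bits and lets the decoder use
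any parameter that depends only on $n$.

\paragraph*{Strategy.}
Let $G$ be a subgraph of a product, and let $H$ be the subgraph of that product induced by $V(G)$.
The first phase decides whether $xy \in E(H)$. The second decides whether $xy \in E(G)$, and it
only has to be correct when $xy \in E(H)$.

\subsection{Phase 1: Induced Subgraphs}

The first part of Theorem~\ref{thm:main} is the next lemma.

\begin{lemma}
\label{lemma:induced}
If a hereditary class $\cF$ has a labeling scheme of size $s(n)$, then $\her(\cF^\square)$ has one
that uses at most $2s(n) + 24\lceil \log n \rceil + 6$ bits after the header.
\end{lemma}
\begin{proof}
Let $H$ be an $n$-vertex induced subgraph of $G_1 \square \dotsm \square G_d$, where
$G_i \in \cF$. Delete from each $G_i$ the vertices that are not the $i$-th coordinate of any vertex
of $H$. Now $G_i$ has at most $n$ vertices and still belongs to $\cF$. It therefore has a labeling
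$\ell_i$, for the decoder $D$ of $\cF$, by strings of at most $s = s(n)$ bits. Let $q$ be the least
power of 3 with $q \geq 2^{s+1}$, so that $q < 2^{s+3}$. Identify the strings of at most $s$ bits
with distinct elements of $\bF_q$, in a way that depends only on $s$.

Put $k = 12\lceil \log n \rceil$. For each $i$ and each $v \in V(G_i)$, independently choose a
uniformly random vector $r_i(v) \in \zo^k \subseteq \bZ_4^k$. The label of $x \in V(H)$ is
\[
  L(x) = \sum_{i=1}^d \big( \ell_i(x_i),\ \ell_i(x_i)^2,\ r_i(x_i) \big)
  \;\in\; \bF_q \times \bF_q \times \bZ_4^k \,,
\]
which takes at most $2(s+3) + 2k$ bits. The decoder computes
$(\alpha,\beta,\gamma) = L(x) - L(y)$. If $\alpha = 0$ or some entry of $\gamma$ equals $2$, it
outputs 0. Otherwise it outputs
\[
  D\left( \frac{\beta/\alpha + \alpha}{2},\ \frac{\beta/\alpha - \alpha}{2} \right) ,
\]
which we take to be 0 if an argument does not represent a string. If $x = y$, then $\alpha = 0$
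and the output is correct. Two cases remain.
\begin{enumerate}
\item \emph{The tuples $x,y$ differ in exactly one coordinate $i$.}
Put $a = \ell_i(x_i)$ and $b = \ell_i(y_i)$, so that the correct answer is $D(a,b)$. All other
coordinates cancel, leaving
\[
  \alpha = a-b \,, \qquad \beta = a^2-b^2 \,, \qquad
  \gamma = r_i(x_i) - r_i(y_i) \in \{-1,0,1\}^k \,.
\]
In particular, no entry of $\gamma$ equals 2. If $a \neq b$, then $\beta/\alpha = a+b$ and the
output is $D(a,b)$. If $a = b$, then the output is 0, and $D(a,b) = D(a,a) = 0$ because $x_i$ is
not adjacent to itself.

\item \emph{The tuples $x,y$ differ in at least two coordinates $i \neq j$.}
The correct answer is 0. Each entry of $r_i(x_i) - r_i(y_i) + r_j(x_j) - r_j(y_j)$ is formed from
four independent uniform bits, so it equals $0,1,2,3 \in \bZ_4$ with probabilities
$\frac38,\frac14,\frac18,\frac14$ respectively. The contribution of the remaining coordinates is
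independent of these bits. Whatever its value, the corresponding entry of $\gamma$ therefore
equals 2 with probability at least $1/8$. The $k$ entries of $\gamma$ are independent and
$(7/8)^6 < 1/2$, so the decoder errs with probability at most $(7/8)^k \leq n^{-2}$.
\end{enumerate}
There are fewer than $n^2$ ordered pairs of the second kind, so some choice of the vectors
$r_i(v)$ makes the decoder correct on all of them.
\end{proof}

\subsection{Phase 2: Subgraphs}

It remains to attach one bit to each edge of $H$, saying whether that edge belongs to $G$. This
step makes no use of the product structure.

\begin{lemma}
\label{lemma:vectors}
Let $H$ be an $n$-vertex graph of degeneracy at most $\delta$, and let
$m = 2\delta + \lceil \log n \rceil$. For every $f : E(H) \to \bF_2$, there are vectors
$u_x \in \bF_2^m$, $x \in V(H)$, such that $\langle u_x,u_y \rangle = f(xy)$ for all
$xy \in E(H)$.
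\end{lemma}
\begin{proof}
Order the vertices so that the set $N^-(x)$ of earlier neighbors of each vertex $x$ has size at
most $\delta$. We choose the vectors in this order, maintaining the following invariant:
\emph{for every vertex $z$, the vectors chosen so far for the members of $N^-(z)$ are linearly
independent.}

When we reach $x$, its vector must satisfy
\begin{equation}
\label{eq:system}
  \langle u_x,u_y \rangle = f(xy) \qquad \text{for all } y \in N^-(x) \,.
\end{equation}
There are at most $\delta$ equations, and they are linearly independent by the invariant. Hence
they have at least $2^{m-\delta} \geq n2^\delta$ solutions. To preserve the invariant, $u_x$ must
avoid, for each later neighbor $z$ of $x$, the span of the vectors already chosen in $N^-(z)$.
There are fewer than $n$ such spans, each of size at most $2^\delta$, so some solution avoids them
all. Take it as $u_x$. Every edge is handled by \eqref{eq:system} at its later endpoint.
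\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:main}]
An $n$-vertex graph $G \in \mon(\cF^\square)$ is a spanning subgraph of some
$H \in \her(\cF^\square) \subseteq \mon(\cF^\square)$, and $H$ has degeneracy at most $\delta(n)$.
Apply Lemma~\ref{lemma:vectors} to $H$, with $f$ the indicator function of $E(G)$. Give each vertex
$x$ its label in $H$ from Lemma~\ref{lemma:induced}, followed by $u_x$. Then $xy \in E(G)$ exactly
when the first parts report that $xy \in E(H)$ and $\langle u_x,u_y \rangle = 1$. After the header,
the labels have at most $2s(n) + 2\delta(n) + 25\lceil \log n \rceil + 6$ bits.
\end{proof}

\section{Time Complexity}
\label{section:complexity}

Suppose that $D$ is available as a black box, and that the encoder is given $G$, its embedding in
$G_1 \square \dotsm \square G_d$, and the labelings $\ell_i$. There is no need to compute the
functions $s(n)$ and $\delta(n)$. The encoder can take $s$ to be the length of the longest label of
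a factor, take $\delta$ to be the degeneracy of $H$, and add $\delta$ to the header. The length of
a label then determines $q$.

An irreducible polynomial of a given degree over $\bF_3$ can be found deterministically in time
polynomial in that degree \cite{Sho90}, which provides a common representation of $\bF_q$. We
identify a string $w$ with the polynomial whose coefficients are the ternary digits of the integer
with binary expansion $1w$. The decoders then run in time polynomial in the label length and call
$D$ at most once. The encoders can be run deterministically in time polynomial in $n$, $d$, and
$s$, as follows.

In Phase 1, choose the vectors $r_i(v)$ one entry at a time. Call a pair $x,y$ \emph{pending} if it
differs in at least two coordinates and no entry of its $\gamma$ equals 2 so far. In expectation, a
random choice of the next entry removes at least $1/8$ of the pending pairs. Fix the at most $dn$
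bits involved one by one, never letting the conditional expectation decrease. Each pair's
contribution to this expectation is found by convolving at most $2d$ distributions on $\bZ_4$.
After $k$ entries, at most $\binom n2 (7/8)^k < 1$ pairs are pending.

In Phase 2, let $S$ be the affine space of solutions of \eqref{eq:system}, and let $W_z$ be the
spans to be avoided. We showed that $\sum_z |S \cap W_z| < |S|$. While $|S| > 1$, split $S$ in two
according to a coordinate that is not constant on it. One of the halves satisfies the same
inequality, and we can find it by computing the sizes with Gaussian elimination. Replace $S$ with
that half. After at most $m$ steps, $S$ is a single vector lying outside every $W_z$.

\begin{thebibliography}{ACH+25}
\small

\bibitem[ACH+25]{ACH+25}
P.~Angelini, S.~Cornelsen, C.~Haase, M.~Hoffmann, E.~Katsanou, F.~Montecchiani, R.~Steiner, and
A.~Symvonis. Geometric realizations of dichotomous ordinal graphs. In \emph{SoCG}, 2025.

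\bibitem[BS85]{BS85}
L.~Babai and V.~T. S\'os. Sidon sets in groups and induced subgraphs of Cayley graphs.
\emph{European Journal of Combinatorics}, 6, 1985.

\bibitem[CLR20]{CLR20}
V.~Chepoi, A.~Labourel, and S.~Ratel. On density of subgraphs of Cartesian products.
\emph{Journal of Graph Theory}, 93, 2020.

\bibitem[DP08]{DP08}
M.~Dietzfelbinger and R.~Pagh. Succinct data structures for retrieval and approximate membership.
In \emph{ICALP}, 2008. arXiv:0803.3693.

\bibitem[EHK22]{EHK22}
L.~Esperet, N.~Harms, and A.~Kupavskii. Sketching distances in monotone graph classes.
In \emph{APPROX/RANDOM}, 2022. arXiv:2202.09253.

\bibitem[EHZ23]{EHZ23}
L.~Esperet, N.~Harms, and V.~Zamaraev. Optimal adjacency labels for subgraphs of Cartesian
products. In \emph{ICALP}, 2023. We refer to the full version, arXiv:2206.02872.

\bibitem[ET41]{ET41}
P.~Erd\H{o}s and P.~Tur\'an. On a problem of Sidon in additive number theory, and on some related
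problems. \emph{Journal of the London Mathematical Society}, 16, 1941.

\bibitem[Har20]{Har20}
N.~Harms. Universal communication, universal graphs, and graph labeling. In \emph{ITCS}, 2020.

\bibitem[HWZ22]{HWZ22}
N.~Harms, S.~Wild, and V.~Zamaraev. Randomized communication and implicit graph representations.
In \emph{STOC}, 2022. arXiv:2111.03639.

\bibitem[KNR92]{KNR92}
S.~Kannan, M.~Naor, and S.~Rudich. Implicit representation of graphs.
\emph{SIAM Journal on Discrete Mathematics}, 5, 1992.

\bibitem[LSS89]{LSS89}
L.~Lov\'asz, M.~Saks, and A.~Schrijver. Orthogonal representations and connectivity of graphs.
\emph{Linear Algebra and its Applications}, 114/115:439--454, 1989.

\bibitem[Mul88]{Mul88}
J.~H. Muller. \emph{Local Structure in Graph Classes}. PhD thesis, Georgia Institute of
Technology, 1988.

\bibitem[Por09]{Por09}
E.~Porat. An optimal Bloom filter replacement based on matrix solving. In \emph{CSR}, 2009.
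arXiv:0804.1845.

\bibitem[Sho90]{Sho90}
V.~Shoup. New algorithms for finding irreducible polynomials over finite fields.
\emph{Mathematics of Computation}, 54, 1990.

\end{thebibliography}
\end{document}
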